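\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\la}{\lambda}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Sb}{\overline{\mathcal{S}}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mH}{\mathsf{H}}
\newcommand{\mG}{\mathsf{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title[The metaplectic Tokuyama formula on Demazure crystals]{The exact range of the metaplectic Tokuyama formula on Demazure crystals}
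\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pusk\'as expressed the sum of the metaplectic Demazure-Lusztig operators $\T_u$, $u\le w$, applied to a monomial, as a sum of Gelfand-Tsetlin coefficients over a Demazure crystal, when $w$ is a beginning section of one particular long word. This paper determines, for each dominant weight and each degree of the cover, all permutations $w$ for which that identity holds. The answer is a weighted form of $312$-avoidance. We give a corrected identity that holds for every $w$. We also decide, for every finite root system, when some other choice of coefficients serves all $w$ at once.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The values of the spherical Whittaker function on an $n$-fold cover of $GL(r+1)$ over a non-archimedean local field have two quite different descriptions. Chinta and Offen \cite{CO} write them as sums over the Weyl group, which Chinta, Gunnells and Pusk\'as \cite{CGP} convert into sums of Demazure-Lusztig operators. Brubaker, Bump and Friedberg \cite{BBF} and McNamara \cite{McN} write them as sums over a crystal, in which each vertex is weighted by a product of Gauss sums, its Gelfand-Tsetlin coefficient. For $n=1$ the agreement of the two is Tokuyama's theorem \cite{Tok}.

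\subsubsection{Demazure crystals}
Pusk\'as \cite[Theorem 1]{Pus} refined this agreement. One may cut the Weyl group down to the Bruhat interval below $w$, cut the crystal down to the Demazure crystal of $w$, and keep the same coefficients. Her theorem requires $w$ to be a beginning section of a fixed long word, so it covers $\binom{r+1}{2}+1$ of the $(r+1)!$ permutations. Both sides of the identity are defined for all of them.

\subsubsection{Coloured models}
The individual Iwahori-Whittaker functions have since been evaluated for every $w$. Brubaker, Buciumas, Bump and Gustafsson \cite{BBBG1,BBBG2} use coloured lattice models, and Naprienko \cite{Nap} uses coloured Lusztig data and Gelfand-Tsetlin patterns. These formulas change both the index set and the weights. To our knowledge, the question of when the original coefficients and the Demazure crystal suffice has not been settled.

\subsubsection{The range of the identity}
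Our main result (Theorem \ref{thm:main}) answers this question by a necessary and sufficient condition on $w$, the weight and $n$. In particular, the permutations that work for every weight are the $312$-avoiding ones, whose number is a Catalan number. For the remaining cases there are two possible repairs. One may let the coefficients depend on $w$, and this always succeeds (Theorem \ref{thm:all}). Or one may look for different coefficients that are still independent of $w$. These exist for all weights if and only if $n\ge r$, and we prove the corresponding statement in every finite type (Theorem \ref{thm:other}).

\subsection{Methods and tools}

As in \cite{Pus}, we study a string of operators $\T_r\cdots\T_p$ acting on a monomial. There it is computed modulo the kernel of a symmetrizer. We compute it exactly, and in this way lift each Gelfand-Tsetlin coefficient to a vector in the regular representation of the Hecke algebra. The lift describes a random sorting procedure, and the main theorem comes down to deciding when the event $u\le w$ is unaffected by the randomness.

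The sorting rule is the mechanism behind the colourings of \cite[Section 2]{Nap}. Theorem \ref{thm:all} should be regarded as a crystal counterpart of the formulas of \cite{BBBG2,Nap}, with a direct proof. For Hall-Littlewood polynomials, a Hecke algebra lift of tableau coefficients was given by Bhattacharya \cite{Bha}. On the crystal side we use the known description of Demazure crystals by faces of the Gelfand-Tsetlin polytope. It is due to Kiritchenko, Smirnov and Timorin \cite{KST} for characters and to Fujita \cite{Fuj} for crystals; the $312$-avoiding case appears in Postnikov-Stanley \cite{PS}.

\subsection{Applications}

Up to normalization, the polynomial $\T_w\x^{w_0\la}$ is a value of an Iwahori-Whittaker function, by \cite{BBL} for $n=1$ and by \cite{PP} in general. Thus Theorem \ref{thm:all} writes each of these values as a sum over a Demazure crystal. Theorem \ref{thm:main} says exactly when the Whittaker function of a Bruhat interval is obtained from the spherical one by discarding the vertices outside the Demazure crystal.

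\section{Preliminaries and Statement of the Main Theorem}

\subsection{Background}

\subsubsection{Notation}
Let $W=\Sym_{r+1}$, with simple reflections $\sigma_i$, long element $w_0$ and Bruhat order $\le$. We write $w$ as the word $w(1)\cdots w(r+1)$. Then $w\sigma_i$ is obtained by exchanging the positions $i,i+1$, and $\sigma_iw$ by exchanging the letters $i,i+1$. Let $\x^{\alpha_i}=x_i/x_{i+1}$ and $\rho=(r,\dots,1,0)$.

Fix $n\ge1$ and $v\in\C\setminus\{0,1\}$. Fix complex numbers $g_a$, depending on $a$ modulo $n$, with $g_0=-1$ and $g_ag_{-a}=v^{-1}$ for $n\nmid a$. In applications $v^{-1}$ is the order of the residue field and the $g_a$ are Gauss sums. Put
\[
g(a)=vg_a,\qquad h(a)=\begin{cases}1-v&n\mid a,\\0&n\nmid a,\end{cases}\qquad g^*(a)=g(a)-h(a).
\]
The first two are the functions $g^\flat,h^\flat$ of \cite{BBF,Pus}. Note that $g(a)\neq0$, and that $g^*(a)=-1$ if $n\mid a$.

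\subsubsection{Demazure-Lusztig operators}
Let $X=\x^{n\alpha_i}$ and $d=\kappa_{i+1}-\kappa_i$, and let $r_n(d)\in[0,n)$ be the residue of $d$. The Chinta-Gunnells action and the Demazure-Lusztig operators are
\begin{equation}\label{eq:T}
\begin{split}
\sigma_i(\x^\kappa)&=\frac{\x^{\sigma_i\kappa}}{1-vX}\Bigl((1-v)\x^{-r_n(d)\alpha_i}-vg_{1+d}\,\x^{(1-n)\alpha_i}(1-X)\Bigr),\\
\T_i&=(1-vX)\frac{1-X\sigma_i}{1-X}-1.
\end{split}
\end{equation}
By \cite[Propositions 5 and 7]{CGP}, the $\T_i$ satisfy $\T_i^2=(v-1)\T_i+v$ and the braid relations. So $\T_w$ is defined by any reduced word of $w$.

\subsubsection{Crystals and Gelfand-Tsetlin coefficients}
We write the rows of patterns in \emph{increasing} order. A pattern $b$ with top row $\mu\in\Z^{r+1}$ is a sequence of rows $\mu^{(s)}\in\Z^s$, $0\le s\le r+1$, with $\mu^{(r+1)}=\mu$ and $\mu^{(s)}_j\le\mu^{(s-1)}_j\le\mu^{(s)}_{j+1}$. It is \emph{strict} if all rows are strictly increasing. We call the passage from $\xi=\mu^{(s)}$ to $\eta=\mu^{(s-1)}$ \emph{step $s$}. The weight of this step is $\wt(b)_s=\sum\xi_j-\sum\eta_j$. Its entry $j$ is \emph{circled} if $\eta_j=\xi_j$ and \emph{boxed} if $\eta_j=\xi_{j+1}$. We set
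\[
a_j=(\eta_1-\xi_1)+\dots+(\eta_j-\xi_j),\qquad a_0=0 .
\]
These numbers are the entries of the $\Gamma$-array of \cite{BBF,Pus}. The Gelfand-Tsetlin coefficient $G(b)$ is the product, over all entries of all steps, of
\[
1\ \text{(circled only)},\qquad g(a_j)\ \text{(boxed only)},\qquad h(a_j)\ \text{(neither)},\qquad 0\ \text{(both)}.
\]

For a dominant weight $\la$, the vertices of the crystal $\Cr_{\la+\rho}$ are identified with the patterns with top row $\mu=w_0(\la+\rho)$. The row $\mu^{(s)}$ is the lowest weight of the $GL(s)$-component containing the vertex. For a reduced word $w=\sigma_{i_1}\cdots\sigma_{i_l}$, the Demazure crystal $\Cr^{(w)}_{\la+\rho}$ is the set of vertices $e_{i_1}^{k_1}\cdots e_{i_l}^{k_l}b_{\rm low}$. Here $b_{\rm low}$ is the lowest vertex and $e_i,f_i$ are the Kashiwara operators.

\subsection{Statement of the Main Theorem}

The identity in question is
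\begin{equation}\label{eq:IW}
\Bigl(\sum_{u\le w}\T_u\Bigr)\x^{w_0\la}=\x^{-w_0\rho}\sum_{b\in\Cr^{(w)}_{\la+\rho}}G(b)\,\x^{\wt(b)}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\la$ be dominant, $\mu=w_0(\la+\rho)$ and $w\in W$. The identity \eqref{eq:IW} holds if and only if there are no indices $i<j<k$ with
\begin{equation}\label{eq:bad}
w(j)<w(k)<w(i)\qquad\text{and}\qquad\mu_j-\mu_i\ge n.
\end{equation}
\end{theorem}

The following is an immediate consequence.

\begin{corollary}
For any $n$, the identity \eqref{eq:IW} holds for all $\la$ exactly when $w$ is one of the $\frac1{r+2}\binom{2r+2}{r+1}$ permutations that avoid $312$. If $n=1$, it fails for every other $w$ and every $\la$. It holds for all $w$ exactly when $\la_2-\la_{r+1}+r-1<n$.
\end{corollary}

The long word used in \cite{Pus} is $\sigma_1\,\sigma_2\sigma_1\cdots\sigma_r\cdots\sigma_1$. A beginning section of it is a word $s\cdots21$ with the letter $s+1$ inserted, followed by $s+2,\dots,r+1$. Such a word avoids $312$. So Theorem \ref{thm:main} contains \cite[Theorem 1]{Pus}, which we do not use in the proof.

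The corrected identity involves explicit numbers $\Theta_u(b)$, given in Definition \ref{def:Theta}.

\begin{theorem}\label{thm:all}
For every dominant $\la$ and every $w\in W$,
\[
\T_w\,\x^{w_0\la}=\x^{-w_0\rho}\sum_{b\in\Cr^{(w)}_{\la+\rho}}\Theta_w(b)\,\x^{\wt(b)},
\]
and \eqref{eq:IW} holds with $G(b)$ replaced by $\sum_{u\le w}\Theta_u(b)$. Moreover $\sum_{u\in W}\Theta_u(b)=G(b)$.
\end{theorem}

The operators of \cite{CGP} are defined for any irreducible reduced root system $\Phi$ with an invariant quadratic form $Q$. The role of $n$ is then played by the integers $m(\beta)=n/\gcd(n,Q(\beta))$.

\begin{theorem}\label{thm:other}
For any such $\Phi$, the following are equivalent.
\begin{enumerate}[(a)]
\item For every dominant $\la$ there is a function $\widetilde G:\Cr_{\la+\rho}\to\C$ such that \eqref{eq:IW}, with $\widetilde G$ in place of $G$, holds for all $w\in W$.
\item There is such a function for $\la=0$.
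\item We have $\langle\rho,\beta^\vee\rangle\le m(\beta)$ for every positive root $\beta$.
\end{enumerate}
In the setting of Theorem \ref{thm:main}, condition (c) reads $n\ge r$.
\end{theorem}

This last theorem concerns existence only. We do not obtain a product formula for $\widetilde G$.

\subsection{Outline}
Sections \ref{sec:ops} and \ref{sec:coeff} set up the operators and the lifted coefficients, and Section \ref{sec:dem} treats Demazure crystals. Theorem \ref{thm:all} is proved in Section \ref{sec:row}. The two directions of Theorem \ref{thm:main} occupy Sections \ref{sec:suff} and \ref{sec:nec}. Section \ref{sec:other} proves Theorem \ref{thm:other}. In Sections \ref{sec:coeff}--\ref{sec:row} the top row $\mu$ is only assumed to be weakly increasing, as the induction requires.

\section{Shifted Demazure-Lusztig operators}\label{sec:ops}

Put $\Sh_w=\x^{w_0\rho}\,\T_w\,\x^{-w_0\rho}$ and $\Sb_i=\Sh_i+1-v=v\Sh_i^{-1}$.

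\begin{lemma}
With $k=\kappa_{i+1}-\kappa_i$ we have
\begin{equation}\label{eq:S}
\Sh_i\x^\kappa=\x^\kappa\Bigl((1-v)\frac{X-X^{\lceil k/n\rceil}}{1-X}+g(k)\x^{k\alpha_i}\Bigr).
\end{equation}
In particular, if $k\ge0$ then
\begin{equation}\label{eq:rank1}
\Sh_i\x^\kappa=\sum_{0<a\le k}h(a)\x^{\kappa+a\alpha_i}+g^*(k)\x^{\kappa+k\alpha_i},
\end{equation}
and $\Sb_i\x^\kappa$ is given by the same formula with the term $a=0$ included.
\end{lemma}

\begin{proof}
We have $\T_i=\frac{(1-v)X}{1-X}-\frac{X(1-vX)}{1-X}\sigma_i$. Apply this to $\x^{\kappa-w_0\rho}$, for which $d=k-1$ and $d-r_n(d)=n(\lceil k/n\rceil-1)$.
\end{proof}

Note that $\Sh_i$ commutes with multiplication by $x_j$ for $j\ne i,i+1$.

Let $\C[\Sym_s]$ have the basis $[u]$, $u\in\Sym_s$. Define linear operators
\[
U_j[u]=\begin{cases}[u\sigma_j]&u(j)>u(j+1),\\ (1-v)[u]+v[u\sigma_j]&u(j)<u(j+1).\end{cases}
\]
They preserve the sum of the coordinates. Let $\pi_j$ be the map on permutations that sorts the letters in positions $j,j+1$ into increasing order. Let $\iota_p:\Sym_{s-1}\to\Sym_s$ insert the letter $s$ in position $p$, and write $\iota=\iota_1$. The maps $\pi_j$ preserve the Bruhat order, and the $\iota_p$ are order embeddings. We have
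\begin{equation}\label{eq:iota}
\iota_p=U_{p-1}\cdots U_1\iota,\qquad \iota_pU_{j-1}=U_j\iota_p\quad(j>p).
\end{equation}

For a Laurent polynomial $F$ put $\Sigma_s(F)=\sum_{u\in\Sym_s}[u]\,\Sh_uF$. The product $\Sh_u\Sb_j$ equals $\Sh_{u\sigma_j}+(1-v)\Sh_u$ if $u(j)<u(j+1)$, and $v\Sh_{u\sigma_j}$ otherwise. Also $\iota_pu=u\sigma_r\cdots\sigma_p$ for $u\in\Sym_r$, and the lengths add. These two facts say that
\begin{equation}\label{eq:Sigma}
\Sigma_s(\Sb_jF)=U_j\Sigma_s(F)\quad(j<s),\qquad
\Sigma_{r+1}(F)=\sum_{p=1}^{r+1}\iota_p\Sigma_r(\Sh_r\cdots\Sh_pF).
\end{equation}

\section{A lift of the Gelfand-Tsetlin coefficients}\label{sec:coeff}

\begin{definition}
A \emph{marking} of a step gives each entry one of the marks $\mC,\mH,\mG$, subject to the table below and to the rule that $\mG$ is never immediately followed by $\mC$.
\[
\begin{array}{c|l|c}
\text{mark of entry }j&\text{allowed when}&\text{factor }\theta_j\\ \hline
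\mC&j\text{ is circled}&U_j\\
\mH&j\text{ is not circled and }n\mid a_j&1-v\\
\mG&j\text{ is boxed}&g^*(a_j)
\end{array}
\]
\end{definition}

A maximal run of marks $\mC$ either begins the step or follows an $\mH$. Hence
\begin{equation}\label{eq:M}
\text{if entry $j$ is not marked $\mG$, then $n\mid a_j$.}
\end{equation}

\begin{definition}\label{def:Theta}
For $r=0$ put $\Theta(b)=[1]$ and $K(b)=1$. For $r>0$, let $b'$ be $b$ without its top row, let $j_1<\dots<j_l$ be the circled entries of step $r+1$, and put
\[
\Theta(b)=\sum_{\text{markings of step }r+1}\theta_r\cdots\theta_1\,\iota\,\Theta(b'),\qquad
K(b)=\pi_{j_l}\cdots\pi_{j_1}\,\iota K(b').
\]
We write $\Theta(b)=\sum_u\Theta_u(b)[u]$ and call $K(b)\in W$ the \emph{key} of $b$.
\end{definition}

\begin{lemma}\label{lem:mass}
We have $\sum_u\Theta_u(b)=G(b)$, and $\Theta_u(b)=0$ unless $u\ge K(b)$.
\end{lemma}

\begin{proof}
If entry $j$ is boxed and entry $j+1$ is circled, then $\eta_j=\eta_{j+1}$. So when the lower row of a step is strictly increasing, its entries are marked independently. For strict $b$, a circled entry therefore contributes $U_j$, a boxed entry $h(a_j)+g^*(a_j)=g(a_j)$, and any other entry $h(a_j)$. This gives the first claim for strict $b$.

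If $b$ is not strict, there is a step whose upper row has a repeated entry and whose lower row does not. Some entry $j$ of this step is circled and boxed, so $G(b)=0$. This entry contributes the factor $1+g^*(a_j)$ to $\sum_u\Theta_u(b)$, which is zero if $n\mid a_j$. If $n\nmid a_j$, consider the last uncircled entry $l<j$. It is not boxed, because $l+1$ is circled. Since $a_l=a_j$, it admits no mark, and the sum is again zero.

For the second claim, suppose $u\ge y$. Then $u$ and every term of $U_j[u]$ are $\ge\pi_ju\ge\pi_jy$. The claim follows by induction.
\end{proof}

Thus for strict $b$ the vector $\Theta(b)$ is $G(b)$ times the result of a sorting procedure, with one operator $U_j$ for each circled entry. When $0<v<1$, the corrected coefficient $\sum_{u\le w}\Theta_u(b)$ is $G(b)$ times the probability that this procedure ends at some $u\le w$.

\begin{example}
Let $n=1$ and $\mu=(0,1,2)$. Two patterns have weight $(1,1,1)$. The one with middle row $(0,2)$ has $K=231$ and $\Theta=-v(1-v)[231]$. The one with middle row $(1,1)$ has $K=312$ and $G=0$, but $\Theta=-v(1-v)([312]-[321])$. It is responsible for the failure of \eqref{eq:IW} at $w=312=\sigma_2\sigma_1$.
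\end{example}

\section{Demazure crystals and keys}\label{sec:dem}

The following is the description of Demazure crystals by faces \cite{KST,Fuj}. We include a proof in our conventions.

\begin{prop}\label{prop:key}
A vertex $b$ lies in the Demazure crystal of $w$ if and only if $K(b)\le w$.
\end{prop}

\begin{proof}
The letter $r+1$ is last in $K(b)$ exactly when all entries of step $r+1$ are circled. Hence $K(b)=1$ exactly when $b=b_{\rm low}$. We claim:
\begin{itemize}
\item[$(*)$] the coset $\{K(b),\sigma_iK(b)\}$ is constant along each $i$-string, and $K(b)<\sigma_iK(b)$ if $f_ib=0$.
\end{itemize}
Grant this, let $\sigma_iw>w$, and let $b_0$ be the lowest vertex on the $i$-string of $b$. Then $K(b_0)\le K(b)$. By the lifting property, $K(b)\le\sigma_iw$ if and only if $K(b_0)\le w$. So $\{K\le\sigma_iw\}$ is obtained from $\{K\le w\}$ by applying all powers of $e_i$, and the proposition follows by induction on $\ell(w)$.

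To prove $(*)$, note that the $\pi_j$ act on words in which the letters $i$ and $i+1$ have been identified, and never move $i+1$ in front of $i$. For $i<r$, step $r+1$ is constant along the string, so $(*)$ follows by induction on $r$.

Let $i=r$. Put $m_j=\mu^{(r)}_j-\mu^{(r+1)}_j$ and $l_j=\mu^{(r-1)}_j-\mu^{(r)}_j$, and define
\[
c_r=m_r,\qquad t_j=\min(c_{j+1},l_j),\qquad c_j=c_{j+1}+m_j-t_j\qquad(j=r-1,\dots,1).
\]
As a vertex of the crystal with reversed arrows, $b$ is the tableau whose letters $\le s$ fill the shape $(\mu_{r+1}-\mu^{(s)}_j)_j$. Row $j$ of this tableau contains $m_j$ letters $r+1$ and, for $j<r$, $l_j$ letters $r$. In the usual bracketing rule, $t_j$ is the number of bracketed letters $r$ in row $j$, and $c_1$ is the number of unbracketed letters $r+1$. So $t_j$ is constant along the string, as is $l_j+m_j$, and $f_rb=0$ if and only if $c_1=0$.

Let $\pi_j^{[m]}$ mean $\pi_j$ if $m=0$ and the identity if $m>0$. For $c,m,l\ge0$ and $t=\min(c,l)$,
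\[
\pi_{j+1}^{[c]}\pi_j^{[m]}\pi_{j+1}^{[l]}=\pi_j^{[l+m-t]}\pi_{j+1}^{[t]}\pi_j^{[c+m-t]}.
\]
The exponents are related by Lusztig's piecewise linear map \cite{Lus}. The identity follows from $\pi_j^2=\pi_j$ and the braid relation, according to which of $c,m,l$ vanish. Apply it for $j=r-1,\dots,1$. With $b''=(b')'$ we get
\begin{align*}
K(b)&=\pi_r^{[m_r]}\cdots\pi_1^{[m_1]}\;\pi_r^{[l_{r-1}]}\cdots\pi_2^{[l_1]}\;\iota\iota K(b'')\\
&=\bigl(\pi_{r-1}^{[l_{r-1}+m_{r-1}-t_{r-1}]}\pi_r^{[t_{r-1}]}\bigr)\cdots\bigl(\pi_1^{[l_1+m_1-t_1]}\pi_2^{[t_1]}\bigr)\,\pi_1^{[c_1]}\,\iota\iota K(b'').
\end{align*}
Only $\pi_1^{[c_1]}$ varies along the string. It acts on a word beginning with $r+1,r$, and exchanges these letters when $f_rb=0$. This proves $(*)$.
\end{proof}

\section{Branching and the proof of Theorem \ref{thm:all}}\label{sec:row}

For a marking of step $r+1$, let $\vartheta_j=\Sb_{j-1}$ if $j>1$ is marked $\mC$, and $\vartheta_j=\theta_j$ if $j$ is marked $\mH$ or $\mG$. The next statement is an exact form of the congruence $N_{r,k}$ of \cite{Pus}.

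\begin{prop}\label{prop:row}
Let $\mu$ be weakly increasing and $1\le p\le j\le r$. Then
\begin{equation}\label{eq:N}
\Sh_j\cdots\Sh_p\,\x^\mu=\sum\vartheta_j\cdots\vartheta_p\,\x^{\mu+a_p\alpha_p+\dots+a_j\alpha_j}.
\end{equation}
The sum is over all choices of the first $j$ entries of a row below $\mu$, and all markings of these entries in which the first mark other than $\mC$ is at $p$.
\end{prop}

\begin{proof}
Let $F_j$ be the left side, and let $F_{p-1}=\x^\mu$. We use induction on $j$, and write the known expansion of $F_{j-1}$ as $\sum\vartheta\,\x^\kappa$. In each term
\[
k=\kappa_{j+1}-\kappa_j=\mu_{j+1}-\mu_j+a_{j-1}\ge0,
\]
and $\vartheta$ commutes with $\Sh_j$, $x_j$ and $x_{j+1}$. By \eqref{eq:rank1},
\begin{equation}\label{eq:Fj}
F_j=\sum\vartheta\Bigl(\sum_{0<a\le k}h(a)\x^{\kappa+a\alpha_j}+g^*(k)\x^{\kappa+k\alpha_j}\Bigr).
\end{equation}
The terms with $g^*$ are the terms of \eqref{eq:N} whose last mark is $\mG$. Let $E_j^a$ be the sum of the other terms of \eqref{eq:N} that have $a_j=a$. There are none with $a=0$, for then the entries $p,\dots,j$ are circled and must all be marked $\mG$. So it suffices to prove
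\begin{equation}\label{eq:E}
E_j^a=h(a)\sum_{k\ge a}\vartheta\,\x^{\kappa+a\alpha_j}\qquad(a>0),
\end{equation}
and we include this in the induction. By \eqref{eq:M}, both sides vanish unless $n\mid a$, which we now assume.

The terms on the right of \eqref{eq:E} with $a_{j-1}<a$ are the terms of $E^a_j$ with last mark $\mH$. This settles $j=p$. Let $F_j^{\ge a}$ denote the part of $F_j$ of degree at most $\mu_{j+1}-a$ in $x_{j+1}$. For $j>p$, the remaining terms on the right add up to $(1-v)\x^{a\alpha_j}F_{j-1}^{\ge a}$. The terms of $E_j^a$ with last mark $\mC$ add up to $\Sb_{j-1}(\x^{a\alpha_j}E^a_{j-1})$. Thus \eqref{eq:E} follows from
\begin{equation}\label{eq:trunc}
\Sb_{j-1}\bigl(x_j^aE_{j-1}^a\bigr)=(1-v)\,x_j^aF_{j-1}^{\ge a}.
\end{equation}

It remains to see that \eqref{eq:E} for $j$ implies \eqref{eq:trunc} for $j+1$. By \eqref{eq:E} we have $x_{j+1}^aE_j^a=(1-v)\sum_{k\ge a}\vartheta\,x_j^a\x^\kappa$. Apply the formula for $\Sb_j$ with $k-a$ in place of $k$. As $h$ and $g^*$ have period $n$, the result is
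\[
(1-v)\,x_{j+1}^a\sum_{k\ge a}\vartheta\Bigl(\sum_{a\le a'\le k}h(a')\x^{\kappa+a'\alpha_j}+g^*(k)\x^{\kappa+k\alpha_j}\Bigr).
\]
By \eqref{eq:Fj} this is $(1-v)x_{j+1}^aF_j^{\ge a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We show by induction on $r$ that, for weakly increasing $\mu$,
\begin{equation}\label{eq:total}
\Sigma_{r+1}(\x^\mu)=\sum_b\Theta(b)\,\x^{\wt(b)},
\end{equation}
where $b$ runs over the patterns with top row $\mu$. The case $r=0$ is trivial. Insert \eqref{eq:N} with $j=r$ into the second formula of \eqref{eq:Sigma}; the term $p=r+1$ corresponds to the marking $\mC\cdots\mC$. The first formula of \eqref{eq:Sigma} and \eqref{eq:iota} then give
\[
\Sigma_{r+1}(\x^\mu)=\sum_{\mu^{(r)}}\ \sum_{\text{markings}}\theta_r\cdots\theta_1\,\iota\,\Sigma_r\bigl(\x^{\mu^{(r)}}\bigr)\,x_{r+1}^{\mu_{r+1}-a_r}.
\]
This proves \eqref{eq:total}. The theorem follows from it by Lemma \ref{lem:mass} and Proposition \ref{prop:key}.
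\end{proof}

\section{Proof of the Main Theorem: sufficiency}\label{sec:suff}

From now on $\mu$ is strictly increasing. By \eqref{eq:total}, Lemma \ref{lem:mass} and Proposition \ref{prop:key}, the right side of \eqref{eq:IW} minus the left side is $\x^{-w_0\rho}D_w(\mu)$, where
\[
D_w(\mu)=\sum_b\delta_w(b)\,\x^{\wt(b)},\qquad
\delta_w(b)=\begin{cases}\sum_{u\not\le w}\Theta_u(b)&K(b)\le w,\\0&\text{otherwise.}\end{cases}
\]

\subsection{Outcomes}
Let $\Theta(b)\ne0$, so that every step of $b$ has a marking. Call $u$ an \emph{outcome} of $b$ if $u=K(b)$ or $\Theta_u(b)\neq0$. If the truth of $u\le w$ is the same for all outcomes, then $\delta_w(b)=0$.

An outcome is the last term of a sequence $u^{(s)}\in\Sym_s$ of the following kind. To obtain $u^{(s)}$ from $\iota u^{(s-1)}$, one visits the elements $j$ of a set $Z_s$ in increasing order. The positions $j,j+1$ are exchanged always at a descent, and possibly at an ascent. The set $Z_s$ consists of circled entries of step $s$, and it contains the entries marked $\mC$ in some marking. Two properties follow.
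\begin{itemize}
\item[(P1)] If $1,\dots,d\in Z_s$, then $u^{(s)}$ and $u^{(s-1)}$ have the same first $d$ letters.
\item[(P2)] If $d\notin Z_s$, then the first $d$ letters of $u^{(s)}$ are, in some order, $s$ and the first $d-1$ letters of $u^{(s-1)}$.
\end{itemize}

Let $R_{i,t}(u)=\#\{j\le i:u(j)>t\}$. Then $u\le w$ if and only if $R_{i,t}(u)\le R_{i,t}(w)$ for all $i,t$ \cite[Theorem 2.1.5]{BB}.

\begin{lemma}\label{lem:det}
Let $u$ be an outcome of $b$, and let $p-1\le t$.
\begin{enumerate}[(i)]
\item We have $R_{p-1,t}(u)=0$ if and only if $\mu_j^{(t)}=\mu_j$ for all $j<p$.
\item Suppose this holds, $i\ge p$ and $\mu_i-\mu_p<n$. Then $R_{i,t}(u)=i-d_t$, where $d_s$ is the number of entries of $\mu^{(s)}$ that are $\le\mu_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $\mu^{(t)}_j=\mu_j$ for $j<p$. In each step $s>t$ the entries $j<p$ are circled. They are not boxed, since $\mu^{(s)}_{j+1}\ge\mu_{j+1}>\mu_j$. So they lie in $Z_s$, and (P1) gives $R_{p-1,t}(u)=0$. Otherwise, let $s>t$ be the largest step with an uncircled entry $d<p$. By (P2) the letter $s$ is among the first $p-1$ letters of $u^{(s)}$. By the argument just given it remains there.

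(ii) Let $s>t$. Interleaving gives $d_{s-1}\in\{d_s,d_s-1\}$. The entries $j<p$ of step $s$ are circled, and for $p\le j\le d_{s-1}$ we have
\[
a_j\le\mu_j^{(s-1)}-\mu_p^{(s)}\le\mu_i-\mu_p<n.
\]
So none of the first $d_{s-1}$ entries is marked $\mH$. If $d_{s-1}=d_s=d>0$, then entry $d$ is not boxed. It is therefore marked $\mC$, hence so are all earlier entries, and (P1) applies. If $d_{s-1}=d_s-1$, then $d_s$ is not a circled entry, and (P2) applies. In all cases
\[
R_{d_s,t}(u^{(s)})=R_{d_{s-1},t}(u^{(s-1)})+d_s-d_{s-1}.
\]
Sum over $s>t$, using $d_{r+1}=i$.
\end{proof}

\subsection{Proof of sufficiency}
Assume there is no triple \eqref{eq:bad}. Suppose that some $b$ has outcomes $u'\le w$ and $u\not\le w$. Among the pairs with $R_{i,t}(u)>R_{i,t}(w)$, choose one with $i-t$ minimal, in the manner of Fulton's essential set \cite{Ful}. Then $w(i)\le t$, or else $(i-1,t)$ would be such a pair. Also $k=w^{-1}(t+1)>i$, or else $(i,t+1)$ would be such a pair.

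Let $p$ be the first position with $w(p)>t$. Then $R_{p-1,t}(u')\le R_{p-1,t}(w)=0$. Lemma \ref{lem:det}(i) gives $R_{p-1,t}(u)=0$, so $p\le i$. It follows that $p<i<k$ and $w(i)<w(k)<w(p)$. By assumption, $\mu_i-\mu_p<n$. Now Lemma \ref{lem:det}(ii) gives $R_{i,t}(u)=R_{i,t}(u')\le R_{i,t}(w)$, a contradiction. Hence $\delta_w(b)=0$ for every $b$, and \eqref{eq:IW} holds.\qed

\section{Proof of the Main Theorem: necessity}\label{sec:nec}

Assume there is a triple \eqref{eq:bad}. We prove $D_w(\mu)\ne0$ by induction on $r$. After a reduction, we find a weight at which exactly one pattern has $\delta_w(b)\neq0$.

\subsection{Reduction}
Call a step \emph{plain} if its upper row is strictly increasing and its circled entries are $1,\dots,e-1$ for some $e$. A plain step acts on $K$ by $\iota_e$, and on $\Theta$ by a scalar multiple of $\iota_e$. Call a step a \emph{deletion} if its lower row is its upper row with one entry removed. A deletion from a strictly increasing row is plain. Its scalar is a product of values of $g$, and so is nonzero. If the entries $1,\dots,e-1$ of a step $\xi\to\eta$ are circled, then the weight of the step is
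\begin{equation}\label{eq:del}
\xi_e+\sum_{j\ge e}(\xi_{j+1}-\eta_j),
\end{equation}
which equals $\xi_e$ only for the deletion of $\xi_e$.

Write $w=\iota_ew'$, and let $\mu'$ be $\mu$ without $\mu_e$. If $K(b)\le w$, then the first $e-1$ entries of step $r+1$ are circled. Hence the coefficient of $x_{r+1}^{\mu_e}$ in $D_w(\mu)$ is a nonzero multiple of $D_{w'}(\mu')$. A triple \eqref{eq:bad} that does not involve the letter $r+1$ is also one for $(w',\mu')$, and then we are done by induction. So we may assume that the triple begins at position $e$. Then $w$ has an ascent at some position $i$ with $\mu_i\ge\mu_e+n$. We fix the smallest such $i$.

\subsection{Choice of a weight}
Let $p$ be the largest index with $\mu_p+n\le\mu_i$. Put $c=\mu_p+n$, and define $m$ by $\mu_m<c\le\mu_{m+1}$. Then $e\le p\le m<i$. By the choice of $i$,
\[
w(m+1)>\dots>w(i)<w(i+1)=:t.
\]
By the choice of $p$,
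\begin{equation}\label{eq:res}
\mu_{p+1}+n>\mu_i,\quad\text{so that $\mu_{p+1},\dots,\mu_i$ are distinct modulo $n$.}
\end{equation}
Let $q\in[m+1,i]$ be the first index with $w(q)<t$, and put $A=[m+1,q]$. By \eqref{eq:res} we can choose $f\in A$ such that
\begin{equation}\label{eq:f}
\mu_j\not\equiv\mu_{i+1}\pmod n\qquad\text{for all }j\in A\setminus\{f\}.
\end{equation}

Let $y\le w$ be obtained from $w$ by exchanging the positions $e$ and $p$, so that $y(p)=r+1$. Define $z$ as follows. Exchange the positions $q$ and $i+1$ of $y$, and then rearrange the letters in positions $p,\dots,q$ so that
\[
z(p+1)<\dots<z(m)<z(f)<z(p)<z(j)\qquad\text{for all }j\in A\setminus\{f\}.
\]
At least $|A|+1$ of the rearranged letters are $\ge t$. Therefore
\begin{equation}\label{eq:z}
z(f)\ge t>z(i+1)>z(q+1)>\dots>z(i).
\end{equation}
Let $z'$ be $z$ with the positions $f$ and $i+1$ exchanged.

\begin{lemma}\label{lem:bruhat}
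Suppose $u(j)=z(j)$ for $j\notin[p,i+1]$ and for $p<j\le m$. Then $u\le w$ if and only if $u(i+1)\ge t$. In particular $z'\le w$ and $z\not\le w$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.6.3]{BB}, $u\le w$ if and only if, for each ascent $l$ of $w$, the sorted set $u([1,l])$ is entrywise at most the sorted set $w([1,l])$. For $l<p$ and $l>i$ we have $u([1,l])=y([1,l])$. For $p\le l\le m$, the set $u([1,l])$ is entrywise at most $y([1,l])$. Indeed $u(p)\le y(p)$, and $z(p+1),\dots,z(l)$ are the smallest elements of a set that contains $y(p+1),\dots,y(l)$. There are no ascents with $m<l<i$. Finally $u([1,i+1])=w([1,i+1])$, so the condition at $l=i$ is $u(i+1)\ge t$.
\end{proof}

Define the weight $\kappa$ by
\[
\kappa_{z(p)}=\mu_{i+1}-n,\qquad\kappa_{z(i+1)}=c,\qquad\kappa_{z(j)}=\mu_j\quad(j\ne p,i+1).
\]

\subsection{The patterns of weight $\kappa$}
Let $b$ have weight $\kappa$ and $\Theta(b)\ne0$. For $j\notin[p,i+1]$ we call the index $j$, the value $\mu_j$ and the step $z(j)$ \emph{outer}. The other steps are \emph{inner}.

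\begin{lemma}\label{lem:outer}
\begin{enumerate}[(i)]
\item An outer step $z(j)$ deletes $\mu_j$. Each row $\mu^{(s)}$ consists of the outer values $\mu_j$ with $z(j)\le s$ and of an \emph{inner row} with entries in $[\mu_p,\mu_{i+1}]$. In an inner step, the outer entries on the left are only circled, and those on the right are only boxed.
\item If $\mu^{(s)}$ is a rearrangement of $\kappa_1,\dots,\kappa_s$, then the steps $s,\dots,1$ are deletions.
\item Every outcome $u$ satisfies $u(j)=z(j)$ for outer $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider step $s$, from $\xi$ to $\eta$. The vector $(\kappa_1,\dots,\kappa_{s-1})$ is a weight of the representation with lowest weight $\eta$. So the sum of any $l$ of its coordinates is at least $\eta_1+\dots+\eta_l$. If $\xi_1,\dots,\xi_l$ occur among these coordinates, with multiplicity, this forces $\eta_j=\xi_j$ for $j\le l$. If moreover $\kappa_s=\xi_{l+1}$, then the step is a deletion by \eqref{eq:del}. The symmetric statements hold at the right end of the row. Now (i) and (ii) follow by downward induction on $s$.

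For (iii), we check by upward induction that the letter $z(j)$ has the same position in $u^{(s)}$ as $\mu_j$ has in $\mu^{(s)}$. In an inner step, the outer entries on the left lie in $Z_s$ and those on the right do not, so this property is preserved. Suppose an outer step deletes $\xi_l$. The entries $1,\dots,l-1$ are circled and the last of them is not boxed, so all are marked $\mC$. Any other circled entry $l'$ has $\xi_{l'}=\xi_{l'+1}$, and so affects only two positions of the inner row.
\end{proof}

For $s\ge z(i+1)$ let $J_s=\{j\in[p+1,i]:z(j)\le s\}$. Call $\mu^{(s)}$ \emph{waiting} if its inner row consists of
\begin{itemize}
\item $\mu_p$, the $\mu_j$ with $j\in J_s$, and $\mu_{i+1}$, in case $s\ge z(p)$;
\item $\mu_p$ and the $\mu_j$ with $j\in J_s$, exactly one of the latter raised by $n$, in case $s<z(p)$.
\end{itemize}
By \eqref{eq:res}, a waiting row is strictly increasing, and its last inner entry is the only one above $\mu_i$. The top row is waiting, and outer steps $s>z(i+1)$ preserve this property.

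Consider a marked inner step $s$ that starts from a waiting row. We number only the inner entries, so the step goes from $\xi_1<\dots<\xi_d$ to $\eta_1,\dots,\eta_{d-1}$. Let $l\le d$ be least such that the entries $l,\dots,d-1$ are all marked $\mG$. By \eqref{eq:M},
\begin{equation}\label{eq:exit}
\kappa_s=\xi_l-a_{l-1},\qquad a_{l-1}\in n\Z_{\ge0}.
\end{equation}
If $s>z(i+1)$, there are two possibilities.

\smallskip
\emph{(a) We have $s=z(j)$ with $j\in J_s$, and $\mu_j$ is not raised.} By \eqref{eq:res} and \eqref{eq:f}, the only inner entry that is at least $\mu_j$ and congruent to it is $\mu_j$ itself. So $\xi_l=\mu_j$ and $a_{l-1}=0$. The step deletes $\mu_j$, and the next row is waiting.

\smallskip
\emph{(b) We have $s=z(p)$, or $s=z(j)$ with $\mu_j$ raised.} Then $\kappa_s=\xi_d-n$, so $a_{d-1}=n$. By \eqref{eq:M}, the entries with $0<a_j<n$ are boxed. The entries after the first one with $a_j=n$ are circled. Hence the step removes $\xi_d$ and raises one other inner entry by $n$. If that entry is not $\mu_p$, it becomes the last inner entry by \eqref{eq:res}; the step is then plain and the next row is waiting. If it is $\mu_p$, we call the step a \emph{jump}. The next row is then a rearrangement of $\kappa_1,\dots,\kappa_{s-1}$, and all lower steps are deletions.

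\smallskip
There is exactly one pattern of this kind with a jump at step $z(p)$. Call it $b^*$.

\begin{lemma}\label{lem:others}
If $b\ne b^*$, then $\delta_w(b)=0$.
\end{lemma}

\begin{proof}
Suppose first that $b$ has a jump at a step $s<z(p)$. Then $s\le z(f)$, so $J_{s-1}$ contains no element of $A$. Thus $\mu^{(s-1)}$ is strictly increasing, and all steps except the jump are plain. The circled entries of the jump are an initial segment and the entries $\mu_{q+1},\dots,\mu_i$, which directly follow the entry $c$. The lower steps have put the letters $z(i+1),z(q+1),\dots,z(i)$ in the positions of $c,\mu_{q+1},\dots,\mu_i$. By \eqref{eq:z}, each $U_j$ in the jump meets a descent, and so acts as $\pi_j$. Hence $\Theta(b)$ is a multiple of $[K(b)]$, and $\delta_w(b)=0$.

Now suppose $b$ has no jump. Then all steps $s>z(i+1)$ are plain, and $\mu^{(z(i+1))}$ is waiting. By \eqref{eq:exit}, its inner row has an entry that is at least $c$ and congruent to $c$. So $\mu_j\equiv c$ for some $j\in[p+1,i]\setminus A$. We cannot have $j\le m$, since then $c-n<\mu_j<c$. So $j>q$ and $\mu_j>c$, whence $\mu_i\ge c+n$. By \eqref{eq:res} this forces $m=p$. Lemmas \ref{lem:bruhat} and \ref{lem:outer}(iii) now show that an outcome $u$ satisfies $u\le w$ if and only if $u(i+1)\ge t$. All steps $s\ge t$ are plain, so the letters $\ge t$ have the same positions in every outcome. Again $\delta_w(b)=0$.
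\end{proof}

\subsection{The remaining pattern}

\begin{lemma}\label{lem:star}
The vector $\Theta(b^*)$ is a nonzero multiple of $(1-v)[z']+v[z]$ if $c<\mu_f$, and of $[z']-[z]$ if $c=\mu_f$.
\end{lemma}

\begin{proof}
The steps above the jump are deletions from strictly increasing rows. The inner rows of the jump are
\[
(\mu_p,\mu_{p+1},\dots,\mu_m,\mu_f,\mu_{q+1},\dots,\mu_i,\mu_{i+1})\ \longrightarrow\ (\mu_{p+1},\dots,\mu_m,c,\mu_f,\mu_{q+1},\dots,\mu_i).
\]
Let $b^\circ$ be the pattern below the jump. Let $u_0$ be the permutation with the letter $z(i+1)$ in the position of $c$, and the letter $z(j)$ in the position of each other entry $\mu_j$. Let $u_1$ be $u_0$ with the adjacent letters $z(i+1)<z(f)$ exchanged. If $c<\mu_f$, then $\Theta(b^\circ)$ is a nonzero multiple of $[u_0]$.

If $c=\mu_f$, we claim that $\Theta(b^\circ)$ is a nonzero multiple of $[u_0]-[u_1]$. In each row containing the pair $c,c$, let $j,j+1$ be its positions. Step $z(f)$ deletes one copy of $c$. Its entry $j$ is circled and boxed with $a_j=0$, and contributes $U_j-1$. This produces a difference of the stated form, on which $U_j$ acts by $-v$. The steps between $z(f)$ and $z(p)$ are outer. One that deletes an entry to the right of the pair acts by a nonzero multiple of an insertion, as in the proof of Lemma \ref{lem:outer}(iii). In one that deletes an entry to the left, the two entries $c$ share the value $a=a_{j-1}=a_j$ and may be marked $\mH\mC$, $\mH\mG$ or $\mG\mG$. Together they contribute
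\[
-v\,h(a)+h(a)g^*(a)+g^*(a)^2=g(a)^2\ne0 .
\]
This proves the claim.

In the jump, the entries $\mu_f,\mu_{q+1},\dots,\mu_i$ are circled and not boxed, so they are marked $\mC$. The entry $c$ has $a=n$ and must be marked $\mH$. The other uncircled entries contribute values of $g$. So, up to a nonzero scalar, the jump does three things. It inserts the letter $z(p)$ in the position of $\mu_p$. It applies an operator $U$ to the letters $z(i+1)$ and $z(f)$. By \eqref{eq:z}, it then carries the right-hand one of these two letters past $z(q+1),\dots,z(i)$, to the position of $\mu_{i+1}$. Carrying $z(f)$ leads to $z'$, and carrying $z(i+1)$ leads to $z$. The lemma follows.
\end{proof}

Since $v\ne0,1$, both $\Theta_{z'}(b^*)$ and $\Theta_z(b^*)$ are nonzero. By Lemmas \ref{lem:mass} and \ref{lem:bruhat}, we have $K(b^*)\le z'\le w$ and $\delta_w(b^*)=\Theta_z(b^*)\ne0$. By Lemma \ref{lem:others}, this is the coefficient of $\x^\kappa$ in $D_w(\mu)$. The proof of Theorem \ref{thm:main} is complete.\qed

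\section{Other coefficients and other root systems}\label{sec:other}

\subsection{Notation}
Let $\Phi$ be as in Theorem \ref{thm:other}, and let $\rho$ now be half the sum of the positive roots, so that $w_0\rho=-\rho$. The operators of \cite{CGP} are given by \eqref{eq:T}, with $d=-\langle\kappa,\alpha_i^\vee\rangle$, with $m(\alpha_i)$ in place of $n$, and with $g_{Q(\alpha_i)(1+d)}$ in place of $g_{1+d}$. So \eqref{eq:S} holds with $k=-\langle\kappa,\alpha_i^\vee\rangle$, with $m(\alpha_i)$ in place of $n$, and with $vg_{Q(\alpha_i)k}$ in place of $g(k)$.

Let $V_\la^{(w)}$ be the Demazure module generated, over the negative Borel subalgebra $\mathfrak b^-$, by the extremal vector of weight $ww_0\la$. We use the following standard facts.
\begin{itemize}
\item The module $V_\la^{(w)}$ is spanned by the global basis vectors indexed by $\Cr_\la^{(w)}$. If $\sigma_iw<w$, then $\Cr_\la^{(w)}$ is a union of $i$-strings \cite{Kas}.
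\item Each $b\in\Cr_{\la+\rho}$ has a key $K(b)\in W$, the initial direction of its path, such that $b\in\Cr^{(w)}_{\la+\rho}$ if and only if $K(b)\le w$ \cite{Lit}.
\item Let $\partial_i=(1-\x^{\alpha_i}s_i)/(1-\x^{\alpha_i})$, where $s_i$ is the ordinary action of $\sigma_i$. By the Demazure character formula, the vertices with key $w=\sigma_{i_1}\cdots\sigma_{i_l}$ have character $(\partial_{i_1}-1)\cdots(\partial_{i_l}-1)\x^{\mu}$, where $\mu=w_0(\la+\rho)$; see \cite[Section 2]{LLL}.
\end{itemize}

By M\"obius inversion, a function $\widetilde G$ satisfies \eqref{eq:IW} for all $w$ if and only if $\Sh_w\x^\mu=\sum_{K(b)=w}\widetilde G(b)\x^{\wt(b)}$ for all $w$. So $\widetilde G$ exists if and only if, for all $w$, every exponent of $\Sh_w\x^\mu$ is the weight of a vertex with key $w$.

\subsection{Proof of Theorem \ref{thm:other}}
Clearly (a) implies (b).

\subsubsection{(c) implies (a)}
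Let $P_w$ be the set of weights of $\Cr^{(w)}_\la$. We first show by induction on $\ell(w)$ that the exponents of $\Sh_w\x^\mu$ lie in $P_w-w\rho$. Let $\sigma_iw>w$, and let $\kappa=\eta-w\rho$ with $\eta\in P_w$. Put $k_1=\langle w\rho,\alpha_i^\vee\rangle$ and $k_2=-\langle\eta,\alpha_i^\vee\rangle$, so that $k=k_1+k_2$. Condition (c) for $\beta=w^{-1}\alpha_i$ gives $0<k_1\le m(\alpha_i)$. By \eqref{eq:S}, the exponents of $\Sh_i\x^\kappa$ have the form
\[
\kappa+a\alpha_i=\eta+(a-k_1)\alpha_i-\sigma_iw\rho,
\]
where $a=k$, or $m(\alpha_i)\le a<k$, or $k\le a\le0$. In each case $a-k_1$ lies between $0$ and $k_2$. So $\eta+(a-k_1)\alpha_i$ lies between $\eta$ and $\sigma_i\eta$, and belongs to $P_{\sigma_iw}$.

Next consider the map of $\mathfrak b^-$-modules
\[
V^{(w)}_{\la+\rho}\longrightarrow V_\rho^{(w)}\otimes V_\la^{(w)}\longrightarrow\C_{-w\rho}\otimes V_\la^{(w)},
\]
the Cartan embedding followed by the projection to the extremal weight. It sends a generator to a generator, so it is onto. It kills $V^{(u)}_{\la+\rho}$ for $u<w$, because $-w\rho$ is not a weight of $V_\rho^{(u)}$. The quotient of $V^{(w)}_{\la+\rho}$ by the sum of these submodules has a basis indexed by the vertices with key $w$. Hence every element of $P_w-w\rho$ is the weight of such a vertex.

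\subsubsection{(b) implies (c)}
We have
\[
\partial_i-1=-\x^\rho\cdot\frac{1-\x^{-\alpha_i}s_i}{1-\x^{-\alpha_i}}\cdot\x^{-\rho}.
\]
The product of the middle factors along a long word is the operator of the Weyl character formula, and it sends $\x^{-2\rho}$ to $(-1)^{\ell(w_0)}$. So the vertices of $\Cr_\rho$ with key $w_0$ have character $\x^\rho$. Thus (b) gives $\Sh_{w_0}\x^{-\rho}=\gamma\x^\rho$ for a constant $\gamma$, and so
\[
\Sh_u\x^{-\rho}=\gamma\,\Sh_{w_0u^{-1}}^{-1}\x^\rho\qquad(u\in W).
\]
By \eqref{eq:S}, the exponents of $\Sh_i^{\pm1}\x^\kappa$ lie on the segment from $\kappa$ to $\sigma_i\kappa$. So the exponents on the left lie in the convex hull of $\{-u'\rho:u'\le u\}$, and those on the right in the convex hull of $\{-u'\rho:u'\ge u\}$. The height of $-u'\rho$ increases strictly along the Bruhat order, so these hulls meet only in $-u\rho$. Hence each $\Sh_u\x^{-\rho}$ is a nonzero multiple of $\x^{-u\rho}$.

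Given a positive root $\beta$, choose $u$ and $i$ with $u\beta=\alpha_i$. Then $\sigma_iu>u$, so $\Sh_i\x^{-u\rho}$ is a multiple of a monomial. Since $v\ne1$, formula \eqref{eq:S} with $k=\langle\rho,\beta^\vee\rangle$ gives $k\le m(\alpha_i)=m(\beta)$.\qed

\begin{thebibliography}{BBBG2}

\bibitem[Bha]{Bha} A.~Bhattacharya, \emph{The monomial expansion formula for Hall-Littlewood $P$-polynomials}, arXiv:2407.14652.

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BBBG1]{BBBG1} B.~Brubaker, V.~Buciumas, D.~Bump, and H.~P.~A. Gustafsson, \emph{Colored vertex models and Iwahori Whittaker functions}, arXiv:1906.04140.

\bibitem[BBBG2]{BBBG2} B.~Brubaker, V.~Buciumas, D.~Bump, and H.~P.~A. Gustafsson, \emph{Metaplectic Iwahori Whittaker functions and supersymmetric lattice models}, arXiv:2012.15778.

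\bibitem[BBF]{BBF} B.~Brubaker, D.~Bump, and S.~Friedberg, \emph{Weyl group multiple Dirichlet series: type A combinatorial theory}, Annals of Mathematics Studies 175, Princeton University Press, 2011.

\bibitem[BBL]{BBL} B.~Brubaker, D.~Bump, and A.~Licata, \emph{Whittaker functions and Demazure operators}, J. Number Theory \textbf{146} (2015), 41--68.

\bibitem[CGP]{CGP} G.~Chinta, P.~E. Gunnells, and A.~Pusk\'as, \emph{Metaplectic Demazure operators and Whittaker functions}, arXiv:1408.5394.

\bibitem[CO]{CO} G.~Chinta and O.~Offen, \emph{A metaplectic Casselman-Shalika formula for $GL_r$}, Amer. J. Math. \textbf{135} (2013), 403--441.

\bibitem[Fuj]{Fuj} N.~Fujita, \emph{Schubert calculus from polyhedral parametrizations of Demazure crystals}, arXiv:2008.04599.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. \textbf{65} (1992), 381--420.

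\bibitem[Kas]{Kas} M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

\bibitem[KST]{KST} V.~Kiritchenko, E.~Smirnov, and V.~Timorin, \emph{Schubert calculus and Gelfand-Zetlin polytopes}, arXiv:1101.0278.

\bibitem[LLL]{LLL} K.-H. Lee, C.~Lenart, and D.~Liu, \emph{Whittaker functions and Demazure characters}, with an appendix by D.~Muthiah and A.~Pusk\'as, arXiv:1602.06451.

\bibitem[Lit]{Lit} P.~Littelmann, \emph{A Littlewood-Richardson rule for symmetrizable Kac-Moody algebras}, Invent. Math. \textbf{116} (1994), 329--346.

\bibitem[Lus]{Lus} G.~Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990), 447--498.

\bibitem[McN]{McN} P.~J. McNamara, \emph{Metaplectic Whittaker functions and crystal bases}, Duke Math. J. \textbf{156} (2011), 1--31.

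\bibitem[Nap]{Nap} S.~Naprienko, \emph{Combinatorics of Iwahori Whittaker functions}, arXiv:2110.10377.

\bibitem[PP]{PP} M.~M. Patnaik and A.~Pusk\'as, \emph{On Iwahori-Whittaker functions for metaplectic groups}, arXiv:1509.01594.

\bibitem[PS]{PS} A.~Postnikov and R.~P. Stanley, \emph{Chains in the Bruhat order}, arXiv:math/0502363.

\bibitem[Pus]{Pus} A.~Pusk\'as, \emph{Whittaker functions on metaplectic covers of $GL(r)$}, arXiv:1605.05400.

\bibitem[Tok]{Tok} T.~Tokuyama, \emph{A generating function of strict Gelfand patterns and some formulas on characters of general linear groups}, J. Math. Soc. Japan \textbf{40} (1988), 671--685.

\end{thebibliography}

\end{document}
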